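# Bounds on the Coulomb charging energy for arbitrary tunneling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-temperature effective charging energy $E_c^*$ of the single electron box is bounded from both sides, without semiclassical, renormalization-group or integrability assumptions. For every dimensionless conductance $\alpha$ we prove that $E_c^*/E_c$ lies between $c_1(1+\alpha)^3e^{-\alpha/2}$ and $\exp[-\alpha/2+c_2\ln^2(2+\alpha)]$. The lower bound has the order predicted by the conjectured exact solution and excludes the competing pre-exponential factors $\alpha$ and $\alpha^2$.

---

Electron tunneling weakens the Coulomb blockade of a metallic island [1]. How much of the blockade survives at large conductance has been studied by instanton methods, the renormalization group, integrability and simulation. The analytical results all rest on unproved assumptions, and zero-temperature simulations reach only moderate conductance. Here we derive bounds directly from the path integral.

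We consider the single electron box, an island with charging energy $E_c$ that is coupled to a gate capacitor and to a junction of conductance $\alpha=R_K/R_t$. Following Wang, Egger and Grabert [2], we measure the blockade by the curvature of the free energy in the gate charge,
$$E_c^*=\tfrac12\,\partial^2F/\partial n_{\rm ex}^2\big|_{n_{\rm ex}=0}.$$

For small $\alpha$, this quantity is known through third order [3]. For large $\alpha$, the zero-temperature predictions have the form $E_c^*/E_c\propto\alpha^pe^{-\alpha/2}$. Panyukov and Zaikin [4] found $p=2$, while Wang and Grabert [5] found $p=3$. The Monte Carlo data of Ref. [2] fell between the two. Later, renormalization-group calculations gave $p=1$ [6] and $p=6.5$ [7], and cluster simulations gave an effective value $p\approx5$ [8]. The most detailed prediction is due to Lukyanov and Zamolodchikov [9],
$$E_c^*/E_c=\alpha^2e^{-\alpha/2}\,[\alpha-5\ln\alpha+O(1)].\tag{1}$$
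It combines a conjectured exact partition function with a one-instanton calculation. Its refinement [10] agrees with simulations up to $\alpha\approx47$ once one lattice parameter is fitted [11]. On the rigorous side, Spohn and Zwerger [12] showed that phase correlations decay as $\tau^{-2}$ if a certain logarithmic decay is assumed. Their work gives no bound on $E_c^*$.

We prove the following result. *There are absolute constants $c_1,c_2>0$ such that, for every $\alpha\ge0$,*
$$c_1(1+\alpha)^3e^{-\alpha/2}\;\le\;E_c^*/E_c\;\le\;\exp\!\big[-\alpha/2+c_2\ln^2(2+\alpha)\big]\tag{2}$$
*whenever the inverse temperature $\beta$ and the bandwidth $D$, in units set by $E_c$, exceed thresholds depending only on $\alpha$.*

We put $E_c=1$ and use the path integral [2,13] over phases $\varphi(\tau)$ on a circle of length $\beta$, with arbitrary winding number $m$. For any function $f$, write $\Delta f=f(\tau)-f(\tau')$. The action is
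$$S[\varphi]=\frac14\int\dot\varphi^2+\iint J(\tau-\tau')(1-\cos\Delta\varphi),\qquad 
J(\tau)=J_\alpha(\tau)=\frac{\alpha}{4\pi^2}\sum_{l\in\mathbb Z}\frac1{(|\tau+l\beta|+1/D)^2},$$
where the first term stands for Wiener measure. Then
$$E_c^*=2\pi^2\langle m^2\rangle/\beta .\tag{3}$$
We regard $u=e^{i\varphi}$ as a unit vector in the plane and put $G_\alpha(\tau-\tau')=\langle\cos\Delta\varphi\rangle$. Constants in $O(\cdot)$ and $\lesssim$ are absolute. We always take $\beta$ and $D$ large at fixed $\alpha$, so sums over the Matsubara frequencies $\omega$ may be evaluated as integrals.

After discretization of time, the model is a ferromagnetic chain of plane rotators. We use three standard properties of such chains. They pass to the continuum limit because all kernels below are bounded.

The first is *Ginibre's inequality* [14]. For any nonnegative kernel, translation invariant or not, the variables $\cos\Delta\varphi$ have nonnegative means and covariances. Their means therefore increase with the kernel. Switching on a kernel $\pm h$ gradually, with $h\ge0$, gives
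$$\ln\big\langle e^{\iint h\cos\Delta\varphi}\big\rangle\le\iint h\,G_{\alpha'}\qquad\text{if }J+h\le J_{\alpha'},\tag{4}$$
$$\ln\big\langle e^{-\iint h\cos\Delta\varphi}\big\rangle\le-\iint h\,G_{\alpha'}\qquad\text{if }J-h\ge J_{\alpha'}.\tag{5}$$

The second concerns *phase factors*. For a complex kernel $K$ and a real function $a(\tau)$, let
$$Z[K,a]=\int D[\varphi]\,\exp\Big[-\frac14\int(\dot\varphi+a)^2+{\rm Re}\iint Ke^{i\Delta\varphi}\Big].$$
Expansion in $K$ gives a sum over integer charge histories $n(\tau)$ with positive weights $e^{-\int n^2}$. The function $a$ and the argument of $K$ enter only through factors of modulus one. Hence
$$Z[K,a]\le Z[K',0]\qquad\text{if }|K|\le K'.\tag{6}$$
Moreover, for $K=J$ the mean of $\cos\Delta\varphi$ is largest at $a=0$ [15].

The third is *reflection positivity* [16], which holds because $J$ is a positive superposition of periodized exponentials. A real functional of the path on one half of the circle has nonnegative correlation with its mirror image. This implies Gaussian domination [16]: if $\int f=0$, then $\langle\exp\int f\cdot u\rangle$ is at most its value for a two-component Gaussian field with inverse spectrum $\omega^2/2+2\int J(\tau)(1-\cos\omega\tau)d\tau$. The last term equals $\alpha|\omega|/2\pi-O(\alpha|\omega|^{3/2}D^{-1/2})$. For large $D$ we may therefore use the spectrum
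$$\Gamma(\omega)=\frac{1+\alpha^{-2}}{\omega^2/2+\alpha|\omega|/2\pi}.$$
Let $Q\ge0$ be a quadratic form in $u$ that is unchanged by adding a constant to $u$. On the Gaussian field, $Q=\sum_iq_i\xi_i^2$ with independent standard normal variables $\xi_i$, and its mean is $\bar Q=\sum_i q_i$. A Hubbard–Stratonovich transformation gives
$$\langle e^{tQ}\rangle\le\prod_i(1-2tq_i)^{-1/2},\qquad 0\le 2t\max_iq_i<1 .\tag{7}$$
In particular,
$$\langle Q\rangle\le\bar Q,\qquad\langle e^{Q/4\bar Q}\rangle\le\sqrt2,\qquad\langle Q^2\rangle^{1/2}\lesssim\bar Q .\tag{8}$$
The choice $Q=|u(\tau)-u(0)|^2/2$ yields
$$1-G_\alpha(\tau)\le\frac4\alpha(1+\alpha^{-2})\,[\ln(2+\alpha|\tau|)+O(1)].\tag{9}$$

For constant $a$, Eq. (3) gives
$$\ln\big(Z[J,a]/Z[J,0]\big)=-\tfrac14\beta a^2(1-E_c^*)+O(a^4).$$
By the second property, the left side is nonpositive and nonincreasing in $\alpha$. Thus $E_c^*\le1$, and $E_c^*$ is nonincreasing in $\alpha$. It is therefore enough to prove Eq. (2) for large $\alpha$, which we assume from now on.

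For the *lower bound*, we first prove one side of the one-loop law [17] for the phase correlations,
$$G_\alpha(\tau)\le M(\tau)+O(1/\alpha)\quad\text{for }|\tau|\le s_\alpha=e^{\alpha/8}/\alpha,\qquad M(\tau)=1-\frac2\alpha\ln_+(\alpha|\tau|),\tag{10}$$
where $\ln_+=\max(\ln,0)$. The accuracy $1/\alpha$ is needed because $G_\alpha$ will appear in an exponent multiplied by $\alpha/2$. We obtain it by making the complex shift of McBryan and Spencer [18] self-consistent.

Let $\sigma(\alpha)$ be the upper limit, as $\beta,D\to\infty$, of $\sup_{|\tau|\le s_\alpha}(G_\alpha-M)$. Since $3/4\le M\le1$ in this range, $0\le\sigma\le1/4$. Only times $s\in[1/\alpha,s_\alpha]$ need be considered. For such $s$, put
$$f(\tau)=\frac1\beta\sum_\omega\gamma(\omega)\big(e^{i\omega\tau}-e^{i\omega(\tau-s)}\big),\qquad
\gamma(\omega)=\frac{2\pi}{\alpha|\omega|M(1/\omega)}\quad\text{for }\frac1s\le|\omega|\le\alpha,$$
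and $\gamma=0$ otherwise. Then $|f|<0.6$, and $f(0)-f(s)=2Y$ with
$$Y=\frac1\beta\sum_\omega\gamma(\omega)(1-\cos\omega s)=-\ln M(s)+O(1/\alpha).$$
The oscillating part is $O(1/\alpha)$ because $\gamma$ decreases with $|\omega|$ on its support. Shifting $\varphi\to\varphi+if$ and taking absolute values, we get
$$G_\alpha(s)\le e^{-2Y+\frac14\int\dot f^2}\Big\langle\exp\iint J(\cosh\Delta f-1)\cos\Delta\varphi\Big\rangle .$$

We split
$$\cosh\Delta f-1=\min\{(\Delta f)^2/2,\,1/\alpha\}+O\big(\alpha(\Delta f)^4\big).$$
The Hausdorff–Young inequality gives
$$\int|f(\tau+t)-f(\tau)|^4d\tau\lesssim\alpha^{-4}\min(\alpha^3t^4,|t|,s).$$
Hence $\iint J(\Delta f)^4\lesssim\alpha^{-3}(1+\ln\alpha s)\lesssim\alpha^{-2}$, and the second part of the split changes the exponent by $O(1/\alpha)$. To the first part we apply Eq. (4) with $\alpha'=\alpha+1$. The result is
$$\ln G_\alpha(s)\le-2Y+\frac1\beta\sum_\omega\gamma^2(\omega)(1-\cos\omega s)\,I(\omega)+O(1/\alpha),\tag{11}$$
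$$I(\omega)=\frac{\omega^2}2+2\int J(\tau)G_{\alpha+1}(\tau)(1-\cos\omega\tau)\,d\tau .$$

Unfold the last integral onto the real line. For $|\tau|>s_\alpha$, use $G_{\alpha+1}\le1$. For $|\tau|\le s_\alpha$, the definition of $\sigma$ gives
$$G_{\alpha+1}(\tau)\le M(1/\omega)+\frac2\alpha\big|\ln|\omega\tau|\big|+\sigma(\alpha+1)+O(1/\alpha).$$
It follows that
$$\gamma(\omega) I(\omega)\le1+\frac43\sigma(\alpha+1)+O\Big(\frac1\alpha+\frac{|\omega|}\alpha+\frac1{|\omega|s}\Big).$$
Each of the three error terms contributes $O(1/\alpha)$ to Eq. (11). Therefore
$$G_\alpha(s)\le M(s)\exp\big[\tfrac43\ln\tfrac43\;\sigma(\alpha+1)+O(1/\alpha)\big].$$
Since $\frac43\ln\frac43<0.4$ and $\sigma\le1/4$, this implies $\sigma(\alpha)\le\frac12\sigma(\alpha+1)+O(1/\alpha)$. Iteration gives $\sigma(\alpha)=O(1/\alpha)$, which is Eq. (10).

Next we add *instantons* [19] to the fluctuating path. For a position and a width, $z=(x,\rho)$, define $\theta_z$ by
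$$\dot\theta_z=2\pi P_z,\qquad P_z(\tau)=P_\rho(\tau-x)=\frac1\pi\sum_l\frac{\rho}{(\tau-x+l\beta)^2+\rho^2}.$$
The function $B=e^{i\theta_z}$ has winding number one and is a Möbius map of $\zeta=e^{2\pi i\tau/\beta}$. Thus $|\Delta B|^2=\beta^2|\Delta\zeta|^2P_z(\tau)P_z(\tau')$. Since $J\le\alpha/(\beta^2|\Delta\zeta|^2)$, we have
$$J(\tau-\tau')\,(1-\cos\Delta\theta_z)\le\frac\alpha2P_z(\tau)P_z(\tau').\tag{12}$$

For a smooth shift $\theta$ with winding number $m_\theta$, let
$$g_\theta[\varphi]=e^{-(S[\varphi+\theta]-S[\varphi])/2},\qquad H(\theta)=\langle g_\theta\rangle .$$
The quantity $H$ is the Hellinger affinity between the path measure and its translate. The changes of variables $\varphi\to-\varphi$, $\varphi\to\varphi-\theta'$ and $\varphi\to-\varphi-\theta$, which are justified by the Cameron–Martin formula, give respectively
$$H(-\theta)=H(\theta),\qquad\langle g_\theta g_{\theta'}\rangle=H(\theta-\theta'),\qquad\langle m\,g_\theta\rangle=-\tfrac12m_\theta H(\theta).$$
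Let $z$ range over all $x$ and over $1\le\rho\le R=e^{\epsilon\alpha}$, with measure $d\nu=dx\,d\rho/\rho^2$. The constant $\epsilon\le1/25$ is fixed below. Write $H_z=H(\theta_z)$ and
$$X=\int d\nu(z)\,H_z\,(g_{-\theta_z}-g_{\theta_z}).$$
The three identities yield
$$\langle mX\rangle=\int d\nu\,H_z^2,\qquad
\langle X^2\rangle=2\iint d\nu\,d\nu'\,H_zH_{z'}\big[H(\theta_z-\theta_{z'})-H(\theta_z+\theta_{z'})\big].\tag{13}$$
We shall use $\langle m^2\rangle\ge\langle mX\rangle^2/\langle X^2\rangle$. This construction adapts the Weiss–Weinstein bound of estimation theory [20].

To bound $H_z$ from below, we use Jensen's inequality. Terms odd in $\varphi$ average to zero, so Eq. (12) and $G_\alpha\ge0$ give
$$-\ln H_z^2\le\pi^2\int P_z^2+\iint JG_\alpha(1-\cos\Delta\theta_z)\le O(1)+\frac\alpha2\int P_{2\rho}(\tau)G_\alpha(\tau)\,d\tau .$$
We insert Eq. (10). The times $|\tau|>s_\alpha$ carry the exponentially small weight $O(R/s_\alpha)$, and the Lorentzian average of $\ln|\tau|$ is $\ln2\rho$. Hence
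$$H_z^2\gtrsim\alpha\rho\,e^{-\alpha/2}.\tag{14}$$

To bound $\langle X^2\rangle$, we need two estimates for pairs of instantons. The first shows that different instantons have small overlap. Completing the square gives
$$H(\theta)=e^{-\int\dot\theta^2/16}\,Z[K,\dot\theta/2]/Z[J,0],\qquad K=J(1+e^{i\Delta\theta})/2 .$$
Here $|K|\le J-h$ with $h=J(1-\cos\Delta\theta)/4\le J/2$. Equations (6) and (5) then imply
$$H(\theta)\le\exp\Big[-\frac14\iint JG_{\alpha/2}(1-\cos\Delta\theta)\Big].\tag{15}$$
Take $\theta=\theta_z-\theta_{z'}$ with $\rho\le\rho'$, and keep only $\tau,\tau'\in[x-\rho,x+\rho]$. There $G_{\alpha/2}\ge1/2$ by Eq. (9). Rescale so that $z=(0,1)$. As $\beta,D\to\infty$, the restricted integral of $J(1-\cos\Delta\theta)$ tends uniformly to $\alpha\Phi(z')/4\pi^2$, where
$$\Phi(z')=\iint_{[-1,1]^2}\frac{1-\cos\Delta\theta}{(\tau-\tau')^2},\qquad\theta=2\arctan\tau-2\arctan\frac{\tau-x'}{\rho'}.$$
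On the half-plane $\rho'\ge1$, the function $\Phi$ is continuous and vanishes only at $z'=z$. It has a positive limit at infinity, where $\dot\theta_{z'}\to0$ on $[-1,1]$. Its Hessian at $z$ is positive definite, because $\partial_x\dot\theta_z$ is odd, $\partial_\rho\dot\theta_z$ is even, and neither vanishes identically. Hence, with an absolute constant $c>0$,
$$H(\theta_z-\theta_{z'})\le2e^{-c\alpha\min(d^2,1)},\qquad d^2=\frac{|x-x'|^2+(\rho-\rho')^2}{\rho\rho'},\tag{16}$$
where $|x-x'|$ is the distance on the circle.

The second estimate shows that the two terms in the bracket of Eq. (13) nearly cancel for distant instantons. We have
$$H(\theta_z+\theta_{z'})=\big\langle g_{\theta_z}[\varphi]\,g_{\theta_{z'}}[\varphi+\theta_z]\big\rangle,\qquad
H(\theta_z-\theta_{z'})=\big\langle g_{\theta_z}[\varphi]\,g_{\theta_{z'}}[\varphi]\big\rangle .$$
The logarithm of the ratio of the two integrands is
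$$-\frac14\int\dot\theta_z\dot\theta_{z'}+\frac12{\rm Re}\iint Je^{i\Delta\varphi}(e^{i\Delta\theta_z}-1)(e^{i\Delta\theta_{z'}}-1).$$
By Eq. (12), its modulus is at most
$$\delta(z,z')=\pi^2\int P_zP_{z'}+\frac\alpha2\Big(\int\sqrt{P_zP_{z'}}\Big)^2$$
for every path. The bracket in Eq. (13) is therefore bounded above by the symmetric kernel
$$\kappa(z,z')=H(\theta_z-\theta_{z'})\min(1,\delta).$$

Young's inequality gives
$$\|\sqrt{P_\rho}*\sqrt{P_{\rho'}}\|_2^2\le\|\sqrt{P_\rho}\|_{4/3}^2\,\|\sqrt{P_{\rho'}}\|_{4/3}^2\lesssim\sqrt{\rho\rho'} .$$
Together with $\int dx'\int P_zP_{z'}=1$, this shows that $\int\delta\,d\nu'\lesssim\alpha\sqrt R$, uniformly in $\beta$. For $r\le1$, the region $d\le r$ has measure $O(r^2)$. Choosing $\epsilon=\min(c,1/25)$, we obtain from Eq. (16)
$$\int\kappa(z,z')\,d\nu'\lesssim\frac1\alpha+\alpha\sqrt R\,e^{-c\alpha}\lesssim\frac1\alpha .$$
Since $2H_zH_{z'}\le H_z^2+H_{z'}^2$, Eq. (13) now gives $\langle X^2\rangle\lesssim\alpha^{-1}\int H_z^2d\nu$. With Eq. (14),
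$$\langle m^2\rangle\gtrsim\alpha\int H_z^2\,d\nu\gtrsim\beta\alpha^2e^{-\alpha/2}\int_1^R\frac{d\rho}\rho=\epsilon\,\beta\,\alpha^3e^{-\alpha/2}.\tag{17}$$
This proves the lower bound in Eq. (2).

For the *upper bound*, we must show that the phase stays ordered almost up to times $e^{\alpha/2}$. Equation (9) reaches only $e^{\alpha/4}$, because it allows both components of $u$ to fluctuate. We use the constraint $|u|=1$ to remove one of them.

Let $A_j$ denote averaging over dyadic time intervals of length $2^j$. Let $\|\cdot\|$ be the $L^2$ norm with respect to both the path and a time chosen uniformly in a long dyadic interval. Put
$$V_j=A_ju,\qquad v_j=V_j-V_{j+1},\qquad r_j=\|V_j\|^2,\qquad k=\lceil5\log_2\alpha\rceil .$$
Orthogonality of the increments gives $r_j-r_{j+1}=\|v_j\|^2$ and
$$|V_j|^2=A_j\Big(|V_{j-k}|^2-\sum_{i=j-k}^{j-1}|v_i|^2\Big).\tag{18}$$
From Eq. (8) we have
$$1-r_k\lesssim k/\alpha,\qquad\big\||v_j|^2\big\|\lesssim1/\alpha,\qquad\big\||V_{j+k}-V_{j+1}|^2\big\|\lesssim k/\alpha.\tag{19}$$

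We also need the variance $\eta_j$ of $A_{j+k}|V_j|^2$. This variable has mean $r_j$ and is of the form $\iint h\cos\Delta\varphi$ with $0\le h\lesssim2^{-k}J/\alpha$. Ginibre's inequality therefore gives $\eta_j\lesssim2^{-k}\partial r_j/\partial\alpha$. Sum over $j\le\alpha$ and integrate over conductances in $[\alpha-1,\alpha]$. Since $0\le r_j\le1$, there is a conductance in this interval at which
$$\eta_j\lesssim\alpha^{-4}\qquad\text{for all }j\le\alpha .\tag{20}$$
We bound $r_j$ from below at that conductance. By monotonicity, the bound then holds at $\alpha$.

Let $\lambda_+\ge\lambda_-$ be the eigenvalues of the $2\times2$ matrix $A_{j+k}(v_jv_j^{T})$, so that
$$r_j-r_{j+1}=\langle\lambda_+\rangle+\langle\lambda_-\rangle .$$
For a fixed unit vector $e$, the form $Q_e=A_{j+k}(e\cdot v_j)^2$ is an average of $2^{k-1}$ squares. Its Gaussian mean satisfies
$$\bar Q_e\le\frac{2+O(1/\alpha)}\alpha\int_0^\infty\frac{dt}t\Big[\frac{\sin^2t}{t^2}-\frac{\sin^22t}{4t^2}\Big]=\frac{2\ln2}\alpha+O(\alpha^{-2}).$$
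A linear combination of these $2^{k-1}$ increments, with coefficients $a_n$, equals $\int\dot F\,e\cdot u$, where $F$ is a sum of disjoint tents of heights $a_n/2$. Since $\Gamma\lesssim1/(\alpha|\omega|)$, its Gaussian variance is at most of order
$$\alpha^{-1}\Big(\int F^2\int\dot F^2\Big)^{1/2}\lesssim\alpha^{-1}\sum_n a_n^2 .$$
Thus $q_i\lesssim2^{-k}/\alpha\le\alpha^{-6}$, and Eq. (7) gives $\ln\langle e^{\alpha^3Q_e}\rangle\le\alpha^3\bar Q_e[1+O(\alpha^{-3})]$. For $\lceil\alpha\rceil$ equally spaced directions $e$ we have
$$\lambda_+\le[1+O(\alpha^{-2})]\max_eQ_e,\qquad\max_eQ_e\le\alpha^{-3}\ln\sum_ee^{\alpha^3Q_e}.$$
Jensen's inequality then yields
$$\langle\lambda_+\rangle\le\frac{2\ln2}\alpha+O(\alpha^{-2}).\tag{21}$$

For the smaller eigenvalue we use the trial vector $V_{j+k}$, which gives
$$r_j\langle\lambda_-\rangle\le\|V_{j+k}\cdot v_j\|^2+\|\lambda_-\|\,\big\|r_j-|V_{j+k}|^2\big\| .$$
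The last term is $O(k/\alpha^2)$ by Eqs. (18)–(20). Also $\|(V_{j+k}-V_{j+1})\cdot v_j\|^2\lesssim k/\alpha^2$ by Eq. (19). For the remaining part we use the identity
$$2V_{j+1}\cdot v_j=(A_j-A_{j+1})|V_j|^2$$
and insert Eq. (18). This gives
$$\|V_{j+1}\cdot v_j\|^2\lesssim\eta_{j-k}+k\sum_{i=j-k}^{j-1}b_{ij},\qquad b_{ij}=\big\|(A_j-A_{j+1})|v_i|^2\big\|^2 .$$
The operators $A_j-A_{j+1}$ are mutually orthogonal projections, so $\sum_jb_{ij}\lesssim\alpha^{-2}$. Combining these estimates with Eq. (21), we find for $k\le j\le\alpha$
$$r_j-r_{j+1}\le\frac{2\ln2}\alpha+\frac{O(k)}{r_j}\Big(\alpha^{-2}+\sum_{i=j-k}^{j-1}b_{ij}\Big).\tag{22}$$

Put $\ell_n=1-(2n\ln2+c_3k^2)/\alpha$. We claim that, for a large absolute constant $c_3$, we have $r_n\ge\ell_n$ whenever $\ell_n\ge k/\alpha$. For $n\le k$ this follows from Eq. (19). If it holds for all $j<n$, then
$$r_j\ge(k+n-j)/\alpha\ge(n-i)/\alpha\qquad\text{for }j-k\le i\le j<n .$$
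The error terms in Eq. (22) therefore sum to at most $O(k/\alpha)\sum_{i<n}(n-i)^{-1}=O(k^2/\alpha)$, with a constant independent of $c_3$. This closes the induction. When $\ell_n<k/\alpha$, we use $r_n\ge0$ instead.

Now introduce the harmonic extension $U(x,y)=\int P_y(\tau-x)u(\tau)d\tau$. For $2^n\le y<2^{n+1}$, the Fourier multipliers that define $\langle|U|^2\rangle$ and $r_n$ differ by $O(\min\{|\omega y|,|\omega y|^{-2}\})$. By Eq. (8), the two averages differ by $O(1/\alpha)$. Hence
$$\big\langle1-|U(x,y)|^2\big\rangle\le\frac{2\ln y+O(\ln^2\alpha)}\alpha,\qquad1\le y\le e^{\alpha/2+1}.\tag{23}$$

We next show that *zeros of $U$* are rare:
$${\rm Prob}\big(|U(0,\rho)|^2\le2/\alpha\big)\le(1+\rho)\,e^{-\alpha/2+O(\ln^2\alpha)},\qquad\rho\le e^{\alpha/2}.\tag{24}$$
For $\rho\ge\alpha^3$, put $y=\rho/\alpha^3$ and write $1-|U(0,\rho)|^2=Q_1+Q_2$, where
$$Q_1=\int P_{\rho-y}(x)\big(1-|U(x,y)|^2\big)dx,\qquad Q_2=\int P_{\rho-y}(x)\,|U(x,y)-U(0,\rho)|^2dx .$$
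The first part equals $\iint h(1-\cos\Delta\varphi)$ with $0\le h\lesssim\rho^{-1}P_{2y}(\tau-\tau')\lesssim\alpha^{-4}J$. Equation (5) thus applies to $\alpha^2h$ with $\alpha'=\alpha-1$, and gives $\ln\langle e^{\alpha^2Q_1}\rangle\le\alpha^2\langle Q_1\rangle_{\alpha-1}$. By Eq. (23) and Markov's inequality,
$$Q_1\le[2\ln\rho+O(\ln^2\alpha)]/\alpha\tag{25}$$
outside an event of probability at most $e^{-\alpha}$.

The second part is a variance with respect to harmonic measure in a disc. Move the base point to the center by a Möbius map. This preserves the Dirichlet integral $\sum_l|l||\hat U_l|^2$ of $U(\cdot,y)$, and turns the variance into $\sum_{l\ne0}|\hat U_l|^2$. Here hats denote Fourier coefficients. Hence $Q_2\le\sum_l|l||\hat u_l|^2$ as quadratic forms, and comparison with $\Gamma$ gives $q_i\le(1+\alpha^{-2})/\alpha$. Also
$$\bar Q_2=\frac2\beta\sum_{\omega\neq0}\Gamma(\omega)\big(e^{-2|\omega|y}-e^{-2|\omega|\rho}\big)\lesssim\frac{\ln\alpha}\alpha .$$
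For $t=(\alpha-1)/2$ we have $2tq_i\le1-1/(2\alpha)$, and so $-\ln(1-2tq_i)\lesssim tq_i\ln\alpha$. Equation (7) yields $\langle e^{tQ_2}\rangle\le e^{O(\ln^2\alpha)}$. If the event in Eq. (24) occurs and Eq. (25) holds, then $tQ_2\ge\alpha/2-\ln\rho-O(\ln^2\alpha)$. Markov's inequality now proves Eq. (24). For $\rho<\alpha^3$ the same argument applies with $y=0$ and $Q_1=0$.

Finally we count zeros. To obtain a local quantity, let $W(x,\rho)$ be defined like $U$, but with the Lorentzian cut off smoothly and symmetrically for $\alpha\rho/2\le|\tau-x|\le\alpha\rho$, and normalized. Then $|W-U|\lesssim1/\alpha$ and $|\nabla W|\lesssim1/\rho$. Thus
$$\Pi(\rho)={\rm Prob}\big(|W(0,\rho)|^2\le1/\alpha\big)$$
is bounded by the right side of Eq. (24). For very short times we have a better bound. The quantity $1-|W|^2$ is the variance of $u$ under the cut-off kernel, a quadratic form with $\bar Q\lesssim\alpha\rho$. Equation (8) gives $\Pi(\rho)\le\sqrt2\,e^{-c'/(\alpha\rho)}$ with an absolute $c'>0$.

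In the $W$ plane, multiply the one-form $d\arg W/2\pi$ by a fixed smooth function of $\alpha|W|^2$ that vanishes near $0$ and equals $1$ for $\alpha|W|^2\ge1$. Since $W\to u$ uniformly as $\rho\to0$, the integral of this form along a circle of small constant $\rho$ is $m$. Stokes' theorem on $0<\rho<L=e^{\alpha/2}$ gives
$$m=\int w_L(x)\,dx+\int_0^Ld\rho\int w(x,\rho)\,dx .$$
The boundary density obeys $|w_L|\lesssim\sqrt\alpha/L$. The bulk density obeys $|w|\lesssim\alpha/\rho^2$ and vanishes unless $|W|^2\le1/\alpha$.

The density $w(x,\rho)$ depends only on the path within distance $\alpha\rho$ of $x$, and it is odd under time reflection. Reflection positivity about the midpoint therefore gives $\langle w(x,\rho)w(x',\rho)\rangle\le0$ for $|x-x'|\ge2\alpha\rho$, as is familiar for topological charge densities [21]. Consequently
$$\Big\langle\Big(\int w\,dx\Big)^2\Big\rangle\le4\alpha\rho\beta\,\langle w^2\rangle,$$
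and the same holds for $w_L$ with $\rho=L$. Minkowski's inequality now yields
$$\big(\langle m^2\rangle/\beta\big)^{1/2}\lesssim\frac\alpha{\sqrt L}+\alpha^{3/2}\int_0^L\frac{d\rho}{\rho^{3/2}}\sqrt{\Pi(\rho)}\le e^{-\alpha/4+O(\ln^2\alpha)}.$$
In the last step we used the short-time bound for $\rho\le\alpha^{-3}$ and Eq. (24) otherwise. With Eq. (3), this completes the proof of Eq. (2).

We now compare with earlier work. For *weak and intermediate tunneling*, we have shown that $E_c^*$ is nonincreasing in the conductance and never vanishes. We have not evaluated $c_1$ and $c_2$, so numerical values in this range must still be taken from perturbation theory [3] or simulation [2,8,11].

For *strong tunneling*, Eq. (2) excludes every power $p<3$, and in particular the asymptotic forms of Refs. [4] and [6]. Of the two powers compared in Ref. [2], only that of Wang and Grabert remains possible. Each factor $\alpha$ in Eq. (17) has a separate origin. The first is the frequency $\alpha E_c$ above which the capacitance suppresses phase fluctuations, which enters through Eq. (14). The second arises because both collective coordinates of an instanton can be resolved to relative accuracy $\alpha^{-1/2}$, by Eq. (16). The third is the number of scales that contribute equally. If Eq. (1) is correct, our lower bound is sharp up to a constant. The upper bound is not strong enough to exclude $p>3$, and a full proof of Eq. (1) remains open.

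In conclusion, we have bounded the effective charging energy of the single electron box at every tunneling strength. It is at least of the conjectured order $\alpha^3e^{-\alpha/2}E_c$, and $\ln(E_c^*/E_c)=-\alpha/2+O(\ln^2\alpha)$ at large conductance.

---

[1] *Single Charge Tunneling*, edited by H. Grabert and M. H. Devoret (Plenum, New York, 1992).

[2] X. Wang, R. Egger, and H. Grabert, Europhys. Lett. **38**, 545 (1997). Our $\alpha$ is their $\alpha_t$. The conductance used in Refs. [8,11] is $\alpha/2\pi^2$.

[3] G. Göppert, H. Grabert, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. Lett. **81**, 2324 (1998).

[4] S. V. Panyukov and A. D. Zaikin, Phys. Rev. Lett. **67**, 3168 (1991).

[5] X. Wang and H. Grabert, Phys. Rev. B **53**, 12621 (1996).

[6] W. Hofstetter and W. Zwerger, Phys. Rev. Lett. **78**, 3737 (1997).

[7] J. König and H. Schoeller, Phys. Rev. Lett. **81**, 3511 (1998).

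[8] P. Werner and M. Troyer, J. Stat. Mech. P01003 (2005). Instanton insertion is used there as a Monte Carlo move.

[9] S. L. Lukyanov and A. B. Zamolodchikov, J. Stat. Mech. P05003 (2004).

[10] S. L. Lukyanov, arXiv:hep-th/0606155.

[11] S. L. Lukyanov and P. Werner, arXiv:cond-mat/0606453.

[12] H. Spohn and W. Zwerger, J. Stat. Phys. **94**, 1037 (1999).

[13] V. Ambegaokar, U. Eckern, and G. Schön, Phys. Rev. Lett. **48**, 1745 (1982).

[14] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[15] A. Messager, S. Miracle-Solé, and C.-E. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[16] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, *ibid.* **62**, 1 (1978).

[17] J. M. Kosterlitz, Phys. Rev. Lett. **37**, 1577 (1976).

[18] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[19] S. E. Korshunov, JETP Lett. **45**, 434 (1987).

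[20] A. J. Weiss and E. Weinstein, IEEE Trans. Inf. Theory **31**, 680 (1985). For related fluctuation bounds based on the Hellinger affinity, see S. Chatterjee, arXiv:1706.04290.

[21] E. Seiler, Phys. Lett. B **525**, 355 (2002).
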